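\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OG}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Double plane involutions and Salem polynomials]
{Double plane involutions and Salem polynomials in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a supersingular $K3$ surface in any odd characteristic $p$ has
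$22$ double plane involutions whose product acts on the N\'eron--Severi lattice
with a Salem polynomial of degree $22$ as its characteristic polynomial.
Shimada obtained this by computer for $p\le 7919$. Our proof is uniform in $p$,
and uses neither machine computation nor a Torelli theorem. For Artin invariant
$10$, the number $22$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{Salem polynomial} we mean a monic irreducible reciprocal polynomial in
$\Z[t]$ that has two real roots $\lambda>1$ and $\lambda^{-1}$, all its other roots
being of absolute value $1$. Such polynomials enter the theory of $K3$ surfaces
through the following result of McMullen; see also \cite[Proposition~3.1]{EO}.
We work over an algebraically closed field, and write $S_X$ for the
N\'eron--Severi lattice of a smooth projective surface $X$.

\begin{theorem}[\cite{Mc}]\label{thm:Mc}
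For an automorphism of a $K3$ surface $X$, the irreducible factors of the
characteristic polynomial on $S_X$ are cyclotomic, except for at most one factor,
which is a Salem polynomial and occurs with multiplicity one.
\end{theorem}

A $K3$ surface $X$ is \emph{supersingular} if $S_X$ has rank $22$. Following
Shimada~\cite{Sh16}, we say that an automorphism of such a surface is
\emph{of irreducible Salem type} if its characteristic polynomial on $S_X$ is itself
a Salem polynomial. In odd characteristic, the covering transformation of a
generically finite morphism $X\to\P^2$ of degree $2$ is an automorphism of $X$,
called a \emph{double plane involution}.

The aim of this note is to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a supersingular $K3$ surface in odd characteristic $p$. Then there exist
double plane involutions $\tau_1,\dots,\tau_{22}$ of $X$ such that
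$\tau_1\cdots\tau_{22}$ is of irreducible Salem type.
\end{theorem}

By Artin~\cite{Ar}, the discriminant group $S_X^\vee/S_X$ is isomorphic to
$(\Z/p\Z)^{2\sigma}$ for an integer $\sigma$ with $1\le\sigma\le10$, the
\emph{Artin invariant} of $X$. Shimada \cite[Theorems~1.2 and~1.3]{Sh16} found a
product of at most $22$ double plane involutions of irreducible Salem type for
$p\le7919$, and for $p\le17389$ when $\sigma=10$, by a separate computer search for
each pair $(p,\sigma)$. Theorem~\ref{thm:main} contains both results. We also show
that his bound on the length is the best possible.

\begin{theorem}\label{thm:sharp}
If $X$ is as above and $\sigma=10$, then no product of fewer than $22$ double plane
involutions of $X$ is of irreducible Salem type.
\end{theorem}

Esnault and Oguiso~\cite{EO} observed that an automorphism of irreducible Salem type
does not lift to characteristic $0$, and this has prompted several constructions.
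For $\sigma=1$, such automorphisms were obtained by Blanc and Cantat~\cite{BC} for
$p=2$, and by Esnault, Oguiso and Yu~\cite{EOY} for $p=11$ and $p\ge17$, the latter
by means of Shioda's elliptic fibrations of Mordell--Weil rank $20$. The primes
$3,5,7,13$ are covered by the computer-aided works \cite{EO,Sch,Sh16,Br15}.
Yu~\cite{Yu} and Brandhorst~\cite{Br16} then proved the existence for all odd $p$
and all $\sigma$. Their proofs rest on these earlier cases and on the crystalline
Torelli theorem, and do not express the automorphism as a product of double plane
involutions.

Our proof has two main steps. First we show that the isometries of $S_X$ that
preserve the ample cone have Zariski closure containing $\SO(S_X\otimes\C)$. For all
$p$ and $\sigma$ at once, this is read off from a Kummer surface and one cycle of
sixteen rational curves on it (Section~\ref{sec:Kummer}). Then we let these
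isometries move a single polarization of degree $2$ (Section~\ref{sec:products}).
Since such polarizations are characterized numerically, we never need to know
whether the isometries come from automorphisms. The main external tool is the
uniqueness theorem of Rudakov and Shafarevich for $S_X$, as in~\cite{Sh16}.

Several ideas are taken from the works above. The use of Zariski density to avoid
cyclotomic factors is due to \cite{BC,EOY}. Unipotent isometries attached to genus
one fibrations are used to obtain density in \cite{EOY,Yu}, together with a theorem
of Benoist and de la Harpe \cite[Proposition~1]{BH}, for which Lemma~\ref{lem:Lie}
is an elementary substitute. The passage from $\sigma=1$ to a sublattice of finite
index is that of \cite{Yu,Br16}. A cycle of sixteen curves also occurs in the
computation of \cite{Br15} for $p\equiv3\bmod4$.

\section{Lattices}\label{sec:lattices}

We write $x\cdot y$ for the form of a lattice $L$, and put $x^2:=x\cdot x$ and
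$L_\R:=L\otimes\R$. A \emph{root} is a vector of $L$ of square $-2$. We denote by $U$
the lattice with a basis $e,e'$ such that $e^2=e'^2=0$ and $e\cdot e'=1$.
Being unimodular, a sublattice isomorphic to $U$ is always an orthogonal summand.

\begin{lemma}\label{lem:div}
Let $L$ be an even lattice with $pL^\vee\subset L$ for a prime $p$, and let $e\in L$
be primitive with $e^2=0$. Then either $e\cdot L=p\Z$, or $e$ lies in a sublattice
isomorphic to $U$.
\end{lemma}

\begin{proof}
If $e\cdot L=d\Z$ with $d>0$, then $e/d\in L^\vee$. Hence $pe/d\in L$, and $d$
divides $p$. If $d=1$, then $e$ and a vector $v$ with $e\cdot v=1$ span a copy of $U$.
\end{proof}

Now let $L$ have signature $(1,n)$. For $u,v\in L_\R$, we define
$u\wedge v\in\so(L_\R)$ by
\[
(u\wedge v)(x):=(x\cdot u)\,v-(x\cdot v)\,u .
\]
This identifies $\wedge^2L_\R$ with $\so(L_\R)$, and we have
\begin{equation}\label{eq:bracket}
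[\xi,u\wedge v]=\xi u\wedge v+u\wedge\xi v\qquad(\xi\in\so(L_\R)).
\end{equation}
If $e^2=e\cdot z=0$, then
\begin{equation}\label{eq:square}
(e\wedge z)^2(x)=-z^2\,(x\cdot e)\,e\qquad\text{and}\qquad(e\wedge z)^3=0 .
\end{equation}

\begin{lemma}\label{lem:Lie}
Let $M\subset L_\R$ be a subspace of dimension at least $3$ that contains a vector of
positive square, and let $\g\subset\so(L_\R)$ be a Lie subalgebra containing
$\wedge^2M$. Then there exists a $\g$-stable subspace $V\supset M$ such that
$\wedge^2V\subset\g$.
\end{lemma}

\begin{proof}
Take $V\supset M$ maximal with $\wedge^2V\subset\g$. Since $V$ contains a vector of
positive square, it is nondegenerate. Let $v_1,\dots,v_k$ be an orthogonal basis of
$V$. Let $\xi\in\g$, and let $a_i$ be the component of $\xi v_i$ in $V^\perp$.
By~\eqref{eq:bracket}, the element $a_1\wedge v_2+v_1\wedge a_2$ is congruent to
$[\xi,v_1\wedge v_2]$ modulo $\wedge^2V$, and so lies in $\g$. Its bracket with
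$v_2\wedge v_3$ is a nonzero multiple of $a_1\wedge v_3$. For $j\ne3$, the bracket of
$a_1\wedge v_3$ with $v_3\wedge v_j$ is a nonzero multiple of $a_1\wedge v_j$.
Therefore $\wedge^2(V+\R a_1)\subset\g$, and $a_1=0$ by maximality. In the same way
every $a_i$ vanishes.
\end{proof}

\section{Ample cones and polarizations of degree $2$}\label{sec:ample}

Let $X$ be a $K3$ surface in odd characteristic. We recall some standard facts
\cite[Chapter~8]{Hu}. For every root $r\in S_X$, either $r$ or $-r$ is effective.
The hyperplanes orthogonal to the roots divide $\{x\in S_X\otimes\R\mid x^2>0\}$ into
open \emph{chambers}, and $\OG(S_X)$ permutes the chambers transitively. The ample
cone $\Amp(X)$ is one of them. It consists of the vectors of the positive cone that
are positive on all effective roots, and its closure is the nef cone.

We put
\[
\Gamma_X:=\{\,g\in\OG(S_X)\mid g(\Amp(X))=\Amp(X)\,\}.
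\]
Automorphisms of $X$ act on $S_X$ by push-forward, through elements of $\Gamma_X$.
Let $\g_X\subset\so(S_X\otimes\R)$ consist of the real elements of the Lie algebra of
the Zariski closure of $\Gamma_X$ in $\OG(S_X\otimes\C)$. It is a Lie subalgebra
normalized by $\Gamma_X$. The classical Eichler transvections provide elements of it.

\begin{lemma}\label{lem:Eichler}
Let $e\in S_X$ be a nef class with $e^2=0$. If $z\in S_X$ is orthogonal to $e$ and to
all roots in $e^\perp$, then $e\wedge z\in\g_X$.
\end{lemma}

\begin{proof}
Since $z^2$ is even, \eqref{eq:square} shows that $T:=\exp(e\wedge z)$ is an isometry
of $S_X$. It preserves the positive cone, and fixes $e$ and all roots in $e^\perp$.
An effective root $r\notin e^\perp$ satisfies $T(r)\cdot e=r\cdot e>0$, so that $T(r)$
is effective. Hence $T\in\Gamma_X$. The map $s\mapsto\exp(s\,e\wedge z)$ is polynomial
and sends $\Z$ into $\Gamma_X$, so it sends $\C$ into the Zariski closure of $\Gamma_X$.
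\end{proof}

We call $h\in S_X$ a \emph{polarization of degree $2$} if $h$ is nef, $h^2=2$, and
\begin{equation}\label{eq:free}
\text{there is no $f\in S_X$ with $f^2=0$ and $f\cdot h=1$.}
\end{equation}
The name is justified by the following classical result.

\begin{proposition}[\cite{SD,Ni}]\label{prop:SD}
The complete linear system of a polarization $h$ of degree $2$ has no base points, and
defines a generically finite morphism $X\to\P^2$ of degree $2$.
\end{proposition}

We denote the associated double plane involution by $\tau(h)$. It fixes $h$. Note that
$\Gamma_X$ preserves the set of polarizations of degree $2$.

\section{N\'eron--Severi lattices in the supersingular case}\label{sec:NS}

From now on, $X$ is a supersingular $K3$ surface in odd characteristic $p$ with Artin
invariant $\sigma$. We will use the following theorem of Rudakov and Shafarevich.

\begin{theorem}[\cite{RS}]\label{thm:RS}
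Up to isomorphism, there is only one even lattice of signature $(1,21)$ with
discriminant group $(\Z/p\Z)^{2\sigma}$.
\end{theorem}

The next two lemmas are known. The first was proved in \cite{Sh04} by explicit
calculation, and the second is a special case of the faithfulness of the action of the
automorphism group on $S_X$ (see \cite{Og,RS}). We give direct proofs.

\begin{lemma}\label{lem:exists}
The surface $X$ has a polarization of degree $2$.
\end{lemma}

\begin{proof}
It suffices to find $h\in S_X$ with $h^2=2$ satisfying~\eqref{eq:free}, because some
isometry carries $h$ into the nef cone.

Suppose first that $S_X$ contains no copy of $U$. Then \eqref{eq:free} is automatic,
since $h$ and $f$ would span such a copy. By Meyer's theorem, $S_X$ has a primitive
isotropic vector $e$, and $e\cdot S_X=p\Z$ by Lemma~\ref{lem:div}. As $e$ is
primitive, there exists $w\in pS_X^\vee\subset S_X$ with $w\cdot e=p$. The form on
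$S_X/pS_X$ has rank $22-2\sigma\ge2$, so some $v\in S_X$ satisfies
$v^2\equiv2\bmod p$. Adding a multiple of $w$ to $v$ preserves this congruence, and
allows us to assume $v\cdot e=p$. Since $v^2$ is even, we can take
$h:=v+\frac{2-v^2}{2p}\,e$.

Suppose next that $S_X=U\oplus K$. The negative definite lattice $K$ has rank $20$ and
odd determinant. Hence $n^2/2\bmod2$ is a nondegenerate quadratic form on $K/2K$, and
takes the value $1$ at least $2^{19}-2^9$ times. On the other hand, an $ADE$ root
system of rank at most $20$ has at most $760$ roots. So there exists $n\in K$ with
$n^2\equiv2\bmod4$ that is not congruent modulo $2K$ to a root. With the basis $e,e'$
of $U$, we put
\[
h:=\tfrac{2-n^2}{4}\,e+2e'+n,
\]
so that $h^2=h\cdot e=2$. Assume that $f$ violates~\eqref{eq:free}. Then $r:=h-2f$ and
$e-h$ are roots of the negative definite lattice $h^\perp$. We have $r\ne\pm(e-h)$,
because $e\notin2S_X$. By the Cauchy--Schwarz inequality, the even integer
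$r\cdot(e-h)=r\cdot e=2-2f\cdot e$ is therefore $0$. Hence the component of $r$ in $K$
is a root. It is congruent to $n$ modulo $2K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
A double plane involution $\tau$ of $X$ acts nontrivially on $S_X$.
\end{lemma}

\begin{proof}
Let $X'$ be the blow-up of $X$ at the isolated fixed points of $\tau$, if any. The
quotient $q\colon X'\to Q:=X'/\langle\tau\rangle$ is a smooth rational surface, so
$S_Q$ is unimodular and $|\det q^*S_Q|$ is a power of $2$. If $\tau$ acts trivially on
$S_X$, then it does so on $S_{X'}$, and $q^*q_*x=2x$ for all $x\in S_{X'}$. Thus
$q^*S_Q$ has finite index in $S_{X'}$. This is impossible, because
$|\det S_{X'}|=p^{2\sigma}$.
\end{proof}

\section{A Kummer surface with Artin invariant $1$}\label{sec:Kummer}

Let $E$ be a supersingular elliptic curve in characteristic $p$, and let $Y$ be the
Kummer surface of $A:=E\times E$. It is a supersingular $K3$ surface with Artin
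invariant $1$ (\cite{Og}; see also \cite[Section~2.1]{EOY}).

For $i,j\in E[2]$, let $N_{ij}\subset Y$ be the exceptional curve over $(i,j)$, and let
$F_i$ and $G_j$ be the strict transforms of the images of $\{i\}\times E$ and
$E\times\{j\}$. These $24$ curves are smooth and rational, and the only nonzero
intersection numbers between distinct ones are $F_i\cdot N_{ij}=G_j\cdot N_{ij}=1$.
Let $N\subset S_Y\otimes\R$ be the span of the sixteen classes $N_{ij}$, and put
$M:=N^\perp$, which has dimension $6$.

\begin{proposition}\label{prop:Kummer}
We have $\g_Y=\so(S_Y\otimes\R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\g_Y$ contains $\wedge^2M$.}
Let $f_1,f_2\in M$ be the fiber classes of the two projections $Y\to E/\{\pm1\}$, so
that $f_1\cdot f_2=2$. Let $Z$ be the orthogonal complement of $f_1,f_2$ in $M$. It is
negative definite and is spanned by vectors of $S_Y$. The reducible fibers of the two
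projections are $2F_i+\sum_jN_{ij}$ and $2G_j+\sum_iN_{ij}$. A root orthogonal to $f_k$
is, up to sign, a sum of fiber components, and hence lies in $\R f_k+N$.
By Lemma~\ref{lem:Eichler}, $\g_Y$ contains $f_1\wedge Z$ and $f_2\wedge Z$. Thus it
also contains
\[
[f_1\wedge z,\;f_2\wedge z']=2\,z\wedge z'+(z\cdot z')\,f_1\wedge f_2\qquad(z,z'\in Z).
\]
Taking $z=z'\ne0$, we get $f_1\wedge f_2\in\g_Y$, and then $\wedge^2Z\subset\g_Y$.

\smallskip
\emph{Step 2: a cycle of sixteen curves.}
We label the four points of $E[2]$ by $\Z/4\Z$ in any way, and put
\[
e:=\sum_{i\in\Z/4\Z}\bigl(G_i+N_{ii}+F_i+N_{i,i+1}\bigr).
\]
The sixteen summands form a cycle, so $e$ is orthogonal to each of them. Hence $e$ is
nef and $e^2=0$. For the eight curves $N_{ij}$ outside the cycle, we have
$e\cdot N_{ij}=2$. We claim that
\begin{equation}\label{eq:claim}
e\wedge z\in\g_Y\quad\text{for some $z\in e^\perp$ with $z^2\ne0$.}
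\end{equation}

Let $e_0$ be a primitive vector proportional to $e$. Since $e\cdot S_Y$ contains $2$,
Lemma~\ref{lem:div} shows that $e_0$ lies in a copy of $U$. Therefore
$K:=e^\perp/\Z e_0$ is negative definite of rank $20$ and determinant $p^2$.
Let $R\subset K$ be generated by the images of the irreducible curves orthogonal to
$e$. Each of these images is a root or zero, and $R$ contains the image of every root
of $e^\perp$. An irreducible curve orthogonal to $e$ either belongs to the cycle or is
disjoint from it. Hence $R=A_{15}\oplus R'$ for a root lattice $R'$.

If $R$ had rank $20$, then $R'$ would have rank $5$ and
$16\,|\det R'|=p^2\,[K:R]^2$. So $|\det R'|$ would be a square divisible by the odd
prime $p$. The list of root lattices of rank $5$ shows that this does not happen:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc}
R'&A_5&D_5&A_4A_1&D_4A_1&A_3A_2&A_3A_1^2&A_2^2A_1&A_2A_1^3&A_1^5\\ \hline
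|\det R'|&6&4&10&8&12&16&18&24&32
\end{array}
\]
Thus there exists $z\in e^\perp$ whose image in $K$ is nonzero and orthogonal to $R$.
Now Lemma~\ref{lem:Eichler} gives~\eqref{eq:claim}.

\smallskip
\emph{Step 3: $M$ and the orbit $\Gamma_Y e$ span $S_Y\otimes\R$.}
The ring $\End(E)$ has rank $4$, and an endomorphism that kills $E[2]$ is divisible by
$2$. So $\End(E)\to\End(E[2])$ is surjective. It follows that the group generated by
\[
(x,y)\mapsto(x,\,y+\varphi x),\qquad(x,y)\mapsto(x+\varphi y,\,y)
\qquad(\varphi\in\End(E))
\]
is transitive on $A[2]\setminus\{0\}$. Together with the translations by $A[2]$, it
induces a group of automorphisms of $Y$ that is doubly transitive on the curves
$N_{ij}$. As a representation of this group, $N$ is therefore the sum of two
non-isomorphic irreducible subspaces: the line spanned by $\sum N_{ij}$, and the
hyperplane on which the coefficients add up to $0$. The orthogonal projection of $e$
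to $N$ is minus the sum of the eight $N_{ij}$ outside the cycle. It lies in neither
subspace, so its orbit spans $N$.

\smallskip
\emph{Step 4.}
By Step~1 and Lemma~\ref{lem:Lie}, there exists a $\g_Y$-stable subspace $V\supset M$
with $\wedge^2V\subset\g_Y$. Let $g\in\Gamma_Y$. Conjugating~\eqref{eq:claim} by $g$,
we obtain $ge\wedge gz\in\g_Y$. The vector $x:=f_1+f_2\in V$ has positive square, so
$x\cdot ge\ne0$. By~\eqref{eq:square}, the vector $(ge\wedge gz)^2(x)\in V$ is a
nonzero multiple of $ge$. Hence $V=S_Y\otimes\R$ by Step~3.
\end{proof}

\begin{corollary}\label{cor:dense}
For every supersingular $K3$ surface $X$ in odd characteristic, the group
$\Gamma_X\cap\SO(S_X)$ is Zariski dense in $\SO(S_X\otimes\C)$.
\end{corollary}

\begin{proof}
The discriminant form of $S_X$ is a nondegenerate quadratic space of dimension
$2\sigma$ over $\F_p$, and so has a totally isotropic subspace of dimension $\sigma-1$.
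The corresponding even overlattice of $S_X$ has discriminant group $(\Z/p\Z)^2$. By
Theorem~\ref{thm:RS}, we can thus regard $S_X$ as a sublattice of finite index of $S_Y$.

Every root of $S_X$ is a root of $S_Y$, so $\Amp(Y)$ is contained in a single chamber
of $S_X$. After changing the embedding by an isometry of $S_X$, we may assume that this
chamber is $\Amp(X)$. An element of $\Gamma_Y$ that preserves $S_X$ permutes the
chambers of $S_X$ and preserves $\Amp(Y)$, and hence belongs to $\Gamma_X$. Such
elements form a subgroup of finite index of $\Gamma_Y$, because $S_Y$ has only finitely
many sublattices of a given index. By Proposition~\ref{prop:Kummer}, the Zariski closure
of this subgroup contains $\SO(S_X\otimes\C)$, which is open and closed in
$\OG(S_X\otimes\C)$. The assertion follows.
\end{proof}

\section{Products of double plane involutions}\label{sec:products}

We put $G:=\SO(S_X\otimes\C)$, which is an irreducible variety.

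\begin{lemma}\label{lem:torus}
Let $\iota\ne\pm1$ be an involution in $\OG(S_X\otimes\C)$. Then some product of $22$
conjugates of $\iota$ under $G$ has no eigenvalues other than $4$ and $1/4$.
\end{lemma}

\begin{proof}
Choose a non-isotropic vector in each of the two eigenspaces of $\iota$. They span a
nondegenerate plane $P$, on which $\iota$ acts as a reflection. Let $\rho\in G$ act
trivially on $P^\perp$, and by $2$ and $1/2$ on the two isotropic lines of $P$. Since
$\iota$ interchanges these lines, we have $(\rho\iota\rho^{-1})\,\iota=\rho^2$.
Now write $S_X\otimes\C$ as an orthogonal sum of nondegenerate planes
$P_1,\dots,P_{11}$. By Witt's theorem, $P_k=\gamma_k(P)$ for some isometry $\gamma_k$,
and we can take $\gamma_k\in G$ by composing it with a reflection that preserves $P$.
Then $\prod_{k=1}^{11}\gamma_k\rho^2\gamma_k^{-1}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
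By Lemma~\ref{lem:exists}, there exists a polarization $h$ of degree $2$. For each
$g\in\Gamma_X\cap G$, the class $gh$ is again a polarization of degree $2$, and
\[
\iota_g:=g^{-1}\,\tau(gh)_*\,g\;\in\;\OG(S_X)
\]
is an involution fixing $h$. By Lemma~\ref{lem:nontrivial}, it is not $\pm1$.
The stabilizer of $h$ in $\OG(S_X)$ is finite, because $h^\perp$ is definite. Hence
$\iota_g$ takes only finitely many values. By Corollary~\ref{cor:dense} and the
irreducibility of $G$, one value $\iota$ is taken on a Zariski dense subset $\Delta$ of
$G$. Thus
\[
g\iota g^{-1}=\tau(gh)_*\qquad\text{for all $g\in\Delta$.}
\]

Let $m>0$ be a common multiple of the orders of the finitely many roots of unity of
degree at most $22$ over $\Q$. By Lemma~\ref{lem:torus}, the regular function
\[
(g_1,\dots,g_{22})\longmapsto
\det\Bigl(\bigl(g_1\iota g_1^{-1}\cdots g_{22}\,\iota\,g_{22}^{-1}\bigr)^m-1\Bigr)
\]
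on $G^{22}$ is not identically zero. So it is nonzero at some point
$(g_1,\dots,g_{22})$ of the dense subset $\Delta^{22}$. Put $\tau_k:=\tau(g_kh)$. Then
the characteristic polynomial of $\tau_1\cdots\tau_{22}$ on $S_X$ has no cyclotomic
factor. By Theorem~\ref{thm:Mc}, it is a Salem polynomial of degree $22$.
\end{proof}

\section{The case of Artin invariant $10$}\label{sec:ten}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lattice $S_X$ contains no copy of $U$. Indeed, if $S_X=U\oplus K$, then
$K^\vee/K\cong(\Z/p\Z)^{20}$ forces $K^\vee=p^{-1}K$. Dividing the form of $K$ by $p$,
we would obtain an even unimodular definite lattice of rank $20$, whereas the rank of
such a lattice is divisible by $8$.

Let $\Phi\colon X\to\P^2$ be a generically finite morphism of degree $2$ with
involution $\tau$, and let $h$ be the pull-back of the class of a line. The class of an
irreducible curve contracted by $\Phi$ would be a root $r\in h^\perp$. Then
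$(h+r)^2=0$ and $(h+r)\cdot h=2$, and Lemma~\ref{lem:div} would produce a copy of $U$.
Hence $\Phi$ is finite, and
\[
x+\tau_*x=\Phi^*\Phi_*x=(x\cdot h)\,h\qquad(x\in S_X).
\]
So every double plane involution acts as $-1$ on a hyperplane. A product of $l\le21$ of
them acts as $(-1)^l$ on the intersection of $l$ hyperplanes, which is nonzero. Its
characteristic polynomial is therefore reducible.
\end{proof}

\end{document}
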